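# Non-spectrality of the oblique derivative problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the oblique derivative problem never generates a spectral operator in Dunford's sense, unless the boundary field is everywhere conormal. This holds in every smooth bounded domain of every dimension $d\ge2$. The projector onto the root functions with $|\lambda|<R$ has norm at least $R^{1/4-\varepsilon}$ in each $L^p$, so spectral expansions can diverge along any sequence of radii. For a planar domain and a nowhere conormal field, the root functions form no Schauder basis of $L^p$, $1<p<\infty$, in any order. In all dimensions there is no basis of $L^2$ made of eigenfunctions. Earlier results on the failure of the basis property, starting with Il'in and Moiseev, concern the disk.

The proofs use waves which leave the boundary much larger than they arrive. They need no eigenvalue asymptotics.

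**Contents.** 1. Introduction. 2. Earlier results. 3. Background. 4. Main results. 5. Resolvent estimates. 6. Growth of projectors. 7. Bases in the plane. 8. Failure of uniform minimality.

## 1. Introduction

### 1.1. The problem.

Once the root functions of a boundary value problem are known to be complete, the next question is whether one can expand in them. We study it for Poincaré's oblique derivative problem.

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded domain with $C^\infty$ boundary $\Gamma$. Fix a smooth Riemannian metric on $\overline\Omega$. Lengths, volumes, $\nabla$, $\Delta$ and the inner unit normal $\nu$ refer to this metric. Consider
$$
l(u)\equiv-\Delta u+Yu+q_0u=\lambda u\ \text{ in }\Omega,\qquad Bu\equiv Zu+q_1u=0\ \text{ on }\Gamma. \tag{1.1}
$$
The vector field $Y$ and the functions $q_0,q_1$ are smooth and complex. The boundary field is
$$Z=\nu+X,$$
where $X$ is smooth, **real** and tangent to $\Gamma$. Up to sign, every second order elliptic expression with smooth coefficients and real principal part has this form, and $\nu$ is its conormal.

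Let $L$ be the operator in $L^2(\Omega)$ given by $l$ on $\{u\in H^2:Bu=0\}$. We call the problem *oblique* if $X\not\equiv0$, and *strictly oblique* if $X$ has no zeros.

We determine whether $L$ can be spectral and whether its expansions can converge when the terms are grouped by the size of the eigenvalues. We then consider bases in an arbitrary order.

### 1.2. Paper outline.

Section 2 reviews what is known and why it does not settle these questions. Section 3 collects standard facts and constructs reflected waves. The results, with the case left open, are stated in section 4. Sections 5–8 contain the proofs.

### 1.3. Notations.

- $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\Omega)$. The norm of a function or an operator in $L^p(\Omega)$ is $\|\cdot\|_p$. The dual of $H_0^1$ is $H^{-1}$.
- $\lambda_j$ are the eigenvalues, repeated with algebraic multiplicity and ordered by modulus.
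- $P_\Lambda$ is the Riesz projector of a finite set $\Lambda$ of eigenvalues, and $S_R=P_{\{|\lambda|<R\}}$.
- $C,c$ are positive constants which may change from line to line.
- $O(h^\infty)$ means $O(h^k)$ for every $k$. For smooth functions it includes all derivatives, unless a norm is named.

## 2. Earlier results.

### 2.1. Completeness.

By Green's formula, $L^*$ is generated by a problem of the form (1.1) with $-X$ in place of $X$. So the following theorem applies to both $L$ and $L^*$.

**Theorem A** (Agmon [1]). *The operator $L$ has compact resolvent, and its root functions are complete in $L^2(\Omega)$.*

### 2.2. The disk.

**Theorem B** (Il'in, Moiseev [8]). *For the Laplacian in a disk, with a field making a constant nonzero angle with the normal, the system of root functions is not a basis.*

Polosin [12] treated a variable angle in the disk. Kostin and Sherstyukov [10] showed that for a constant angle a suitable grouping of terms gives a basis with parentheses in $L^2$. The disk permits an analysis through Fourier series and Bessel functions, which has no counterpart in a general domain. We know of no earlier theorem on the basis property for general domains.

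### 2.3. The wave equation.

Ikawa proved that the wave equation with an oblique boundary condition in a half-space is ill-posed in $L^2$ [6]. He also proved that the strictly oblique planar problem is well-posed in $C^\infty$ [7]. Amplification of reflected waves is a known feature of such hyperbolic problems; see Coulombel and Guès [3].

Ill-posedness alone does not exclude spectrality. The numbers $\operatorname{Im}\sqrt{\lambda_j}$ can be unbounded, and spectrality does not control the nilpotent parts of $L$.

### 2.4. Abstract approach.

The usual perturbation theorems on bases with parentheses [11] need a perturbation of lower order. The form $\int_\Gamma (Xu)\bar u$ has the same order as the Dirichlet integral, so they do not apply. Examples of other elliptic operators whose eigenfunctions are complete but are not a basis were given by Agranovich and Markus [2].

We shall use one abstract fact about conditional bases.

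**Theorem C** (V. I. and N. I. Gurarii [5], James [9]). *Let $\{u_j\}$ be a normalized Schauder basis of $L^p$, $1<p<\infty$. There are $1<s\le r<\infty$ such that for all finite sums*
$$c\,\|(c_j)\|_{\ell^r}\le\Big\|\sum c_ju_j\Big\|_p\le C\,\|(c_j)\|_{\ell^s}.$$

## 3. Background.

### 3.1. Standard facts.

For every $\lambda$, the operator $L-\lambda$ is Fredholm of index zero. For $u\in\operatorname{dom}L$,
$$
\|u\|_{H^{s+2}}\le C_s\big(\|Lu\|_{H^s}+\|u\|\big),\qquad \|u\|_{H^1}^2\le C\big(|(Lu,u)|+\|u\|^2\big). \tag{3.1}
$$
The second inequality holds because $2\operatorname{Re}\int_\Gamma(Xu)\bar u=-\int_\Gamma|u|^2\operatorname{div}X$.

Root functions of $L$ and $L^*$ are smooth. Hence $P_\Lambda$ has a smooth kernel and acts in every $L^p$. The singular numbers of the resolvent are $O(j^{-2/d})$, so Weyl's inequality gives
$$
\#\{j:|\lambda_j|\le R\}\le CR^{d/2},\qquad R\ge1. \tag{3.2}
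$$

### 3.2. Phases.

Wherever $X\ne0$, the vector
$$
e=\frac{|X|^2\nu-X}{|X|\sqrt{1+|X|^2}} \tag{3.3}
$$
has unit length, points into $\Omega$ and is orthogonal to $Z$. Thus a wave leaving $\Gamma$ along $e$ satisfies the boundary condition to leading order by itself.

Fix $x_0\in\Gamma$ with $X(x_0)\neq0$, and coordinates $y$ on $\Gamma$ vanishing at $x_0$. Take $\kappa>0$ and a real smooth function $\psi(y)$ with $|\nabla_\Gamma\psi|<\kappa$. Near $x_0$ solve
$$
|\nabla\varphi_\pm|=\kappa,\qquad \varphi_\pm|_\Gamma=\psi,\qquad \partial_\nu\varphi_\pm=\pm\big(\kappa^2-|\nabla_\Gamma\psi|^2\big)^{1/2}.
$$
We always take $\nabla\varphi_+(x_0)$ equal or close to $e(x_0)$. Then $Z\varphi_-=Z\varphi_+-2\partial_\nu\varphi_+$ has no zeros on $\Gamma$ near $x_0$.

For each sign, the flow of $\nabla\varphi_\pm$ from $\Gamma$ defines *ray coordinates* $(y,\sigma)$. In them $\nabla\varphi_\pm=\partial_\sigma$, and $\Omega$ is given by $\pm\sigma>0$. Fix $t_0>0$ so small that they are valid for $|y|\le t_0$, $0\le\pm\sigma\le2t_0$. For small $h>0$ put
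$$A=\frac{h^2l-\kappa^2}{2h}.$$
The same letter denotes the corresponding operator on $\operatorname{dom}L$.

### 3.3. Reflected waves.

The next lemma is the usual construction of geometric optics, with the outgoing amplitude prescribed.

**Lemma 3.1.** *Let $0<T\le t_1\le t_0$, and assume $\epsilon_h:=ht_1/T^2=O(h^c)$ for some $c>0$. Let $b(t,y)$ be supported in $(0,t_1)\times\{|y|<t_0\}$, with $|\partial^\alpha b|\le C_\alpha T^{-|\alpha|}$. Then for $|t|\le t_1$ there is a smooth function*
$$U(t)=e^{i\varphi_+/h}a^++e^{i\varphi_-/h}a^-$$
*on $\overline\Omega$ with the following properties.*

(i) *In the respective ray coordinates, $a^\pm(t,y,\sigma)=0$ unless $(t-\sigma,y)\in\operatorname{supp}b$.*

(ii) *There are smooth nonvanishing functions $J_\pm(y,\sigma)$, independent of $h$ and $b$, such that*
$$
a^+=J_+\,b(t-\sigma,y)+O(\epsilon_h),\qquad a^-=-J_-\,\frac{Z\varphi_+}{Z\varphi_-}(y)\,b(t-\sigma,y)+O(\epsilon_h).
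$$
*Derivatives of order $k$ of the remainders are $O(\epsilon_hT^{-k})$.*

(iii) *For each $m\geq1$ there is $\widetilde U=U+O(h^\infty)$, smooth in $t$ with values in $\operatorname{dom}L^m$, such that $(\partial_t+iA)\widetilde U=O(h^\infty)$.*

*The construction is smooth and uniform in additional parameters.*

*Proof.* Put $c_\pm=\frac12(\Delta\varphi_\pm-Y\varphi_\pm)$. Then
$$
iA\big(e^{i\varphi_\pm/h}a\big)=e^{i\varphi_\pm/h}\Big(\partial_\sigma a+c_\pm a+\tfrac{ih}2\,l(a)\Big). \tag{3.4}
$$
Starting from $a^\pm_{-1}=0$, solve
$$(\partial_t+\partial_\sigma+c_\pm)a_k^\pm=-\tfrac i2\,l(a_{k-1}^\pm)$$
with the following values on $\Gamma$:
$$
a_0^+=b,\quad a_0^-=-\frac{Z\varphi_+}{Z\varphi_-}\,b;\qquad a_k^+=0,\quad a_k^-=\frac{i\,B(a_{k-1}^++a_{k-1}^-)}{Z\varphi_-}\quad(k\ge1).
$$
All terms satisfy (i). The leading ones are those in (ii), with $J_\pm=\exp(-\int_0^\sigma c_\pm)$.

In passing from $k-1$ to $k$, the boundary value costs a factor $T^{-1}\le t_1T^{-2}$. Integrating $l(a_{k-1}^\pm)$ over a length at most $2t_1$ costs $t_1T^{-2}$. By induction,
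$$h^k\partial^\alpha a_k^\pm=O\big(\epsilon_h^kT^{-|\alpha|}\big).$$
Asymptotic sums $a^\pm\sim\sum h^ka_k^\pm$ therefore give $(\partial_t+iA)U=O(h^\infty)$ and $BU=O(h^\infty)$.

Since $h^2l(U)=(\kappa^2+2ih\partial_t)U+O(h^\infty)$, we also have $Bl^k(U)=O(h^\infty)$ for each $k$. The operators $Bl^k$, $k<m$, have distinct orders, and $\Gamma$ is noncharacteristic for them. Hence these traces can be removed by an $O(h^\infty)$ correction. ∎

By (i), only the incoming wave $e^{i\varphi_-/h}a^-$ is present for $t\le0$. Only the outgoing wave is present after the time support of $b$.

## 4. Main results.

### 4.1. Main theorem.

Put $\theta=0$ if $d=2$ and the problem is strictly oblique. Put $\theta=\frac12$ otherwise.

**Theorem 4.1.** *Let the problem be oblique, let $\varepsilon>0$ and $1\le p\le\infty$, and let $R$ be sufficiently large. Suppose that a finite set $\Lambda$ of eigenvalues contains all those with*
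$$R-R^{(1+\theta)/2+\varepsilon}\le|\lambda|<R$$
*and none with $R\le|\lambda|\le R+R^{(1+\theta)/2+\varepsilon}$. Then*
$$\|P_\Lambda\|_p\ge R^{(1-\theta)/2-\varepsilon}.$$
*In particular $\|S_R\|_p\ge R^{1/4-\varepsilon}$ for all large $R$.*

Nothing is assumed about multiplicities, Jordan chains or the shape of $\Omega$.

**Corollary 4.2.** *Let the problem be oblique and $1\le p\le\infty$.*

(a) *For every sequence $R_k\to\infty$ there is $f\in L^p$ with $\sup_k\|S_{R_k}f\|_p=\infty$.*

(b) *No system of root functions is an unconditional basis of $L^p$. The operator $L$ is not spectral, and so is not similar to a normal operator.*

Part (a) follows from the Banach–Steinhaus theorem. Each property excluded in (b) would bound all the $P_\Lambda$ uniformly. Note that, by (a), the grouping in [10] cannot be replaced by a grouping along circles $|\lambda|=R_k$.

If $Y=0$ and $q_0,q_1$ are real, then $L$ is self-adjoint for $X\equiv0$. For this classical problem we obtain
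$$\boxed{\,L\text{ is spectral}\iff Z=\nu\text{ everywhere on }\Gamma.\,}$$

### 4.2. Bases in arbitrary order.

**Theorem 4.3.** *Let $d=2$ and let the problem be strictly oblique. Then no system of root functions, in any order, is a Schauder basis of $L^p(\Omega)$ for any $1<p<\infty$.*

This extends Theorem B to all smooth planar domains and to variable coefficients.

For the next statement choose a basis in each root subspace. We get root functions $u_j$ belonging to $\lambda_j$, and biorthogonal root functions $v_j$ of $L^*$.

**Theorem 4.4.** *Let the problem be oblique, $d\ge2$, and suppose that the lengths of the Jordan chains of $L$ are bounded. Then for every such choice*
$$\sup_N\frac1N\sum_{j\le N}\|u_j\|\,\|v_j\|=\infty.$$
*Hence $\{u_j\}$ is not uniformly minimal, and is not a Schauder basis of $L^2$ in any order.*

A basis of eigenfunctions would force all chains to have length one. So *no oblique problem has a Schauder basis of eigenfunctions in $L^2$*.

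One case is not covered by these theorems.

**Problem 4.5.** Outside the strictly oblique planar case, can an oblique problem have a conditional basis of root functions in $L^2$? Its Jordan chains would have unbounded lengths, and the basis could not be ordered by $|\lambda_j|$.

## 5. Resolvent estimates.

### 5.1. Estimate off the real axis.

We pass from $u$ to $Bu$, which satisfies the Dirichlet condition. This device is classical. The planar part of the lemma is a stationary counterpart of Ikawa's theorem [7].

**Lemma 5.1.** *Let $\eta>0$ and $\lambda=(\mu\pm i\tau)^2$, where $\mu$ is sufficiently large and $\mu^{\theta+\eta}\le\tau\le\mu$. Then $\lambda$ is not an eigenvalue, and $\|(L-\lambda)^{-1}\|\le C\mu$.*

*Proof.* It suffices to prove $\|u\|\le C\mu\|f\|$ for smooth $u\in\operatorname{dom}L$ and $f=(L-\lambda)u$.

We have $|k^2-\lambda|\ge\tau(k+\mu)$ for $k\ge0$. Hence the Dirichlet Laplacian satisfies
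$$
\|(-\Delta_D-\lambda)^{-1}\|_{L^2\to L^2}\le\frac1{\mu\tau},\qquad \|(-\Delta_D-\lambda)^{-1}\|_{H^{-1}\to L^2}\le\frac C\tau. \tag{5.1}
$$

Extend $Z$ and $q_1$ smoothly to $\overline\Omega$ and put $v=Bu\in H^1_0$. The flow of $Z$ gives a coordinate $r$ near $\Gamma$ with $Z=\partial_r$ and $r|_\Gamma=0$. Let $\Omega_\delta=\Omega\setminus\{r\le\delta\}$.

For small $\delta\ge1/\mu$, take $\chi$ equal to $1$ on $\Omega_\delta$ and supported in $\Omega_{\delta/2}$, with $\partial^\alpha\chi=O(\delta^{-|\alpha|})$. Then
$$(-\Delta-\lambda)(\chi u)=\chi f-\chi(Y+q_0)u-2\operatorname{div}(u\nabla\chi)+u\Delta\chi,$$
and (5.1) yields
$$
\|u\|_{L^2(\Omega_\delta)}\le C\|f\|+\frac C{\delta\tau}\|u\|_{L^2(\Omega_{\delta/2})}. \tag{5.2}
$$
Integration along $Z$ gives $\|u\|\le C\|u\|_{L^2(\Omega_\delta)}+C\delta\|Zu\|$. Take $\delta=K/\tau$ with a large fixed $K$, and use $Zu=v-q_1u$. For large $\tau$ we get
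$$
\|u\|\le C\|f\|+\frac C\tau\|v\|. \tag{5.3}
$$

Next, $(-\Delta-\lambda)v=Bf-(Y+q_0)v+[l,B]u$. First order operators map $L^2$ into $H^{-1}$, so
$$
\|v\|\le\frac C\tau\Big(\|f\|+\|v\|+\|[l,B]u\|_{H^{-1}}\Big). \tag{5.4}
$$

*The case $\theta=\frac12$.* The commutator has order two. By (3.1),
$$\|[l,B]u\|_{H^{-1}}\le C\|u\|_{H^1}\le C(\mu\|u\|+\|f\|).$$
Thus (5.3) and (5.4) give $\|u\|\le C\|f\|+C\mu\tau^{-2}\|u\|$, and the last term is absorbed.

*The case $\theta=0$.* Now the field (3.3) is defined and transversal on all of $\Gamma$. The geodesics issuing along $e$ fill a collar of $\Gamma$. Extend $e$ and $Z$ to the collar by parallel transport along them.

Then $|e|=1$ and $Z\perp e$. The field $[e,Z]=-\nabla_Ze$ is orthogonal to $e$. Since $d=2$, it is a multiple of $Z$. Also $\Delta=e^2+|Z|^{-2}Z^2$ up to first order terms. Therefore the principal symbol of $[l,B]$ is divisible by that of $Z$ in the collar, and
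$$[l,B]=Q_1B+Q_2+Q_3.$$
Here $Q_1,Q_2$ have order one, while $Q_3$ has order two and coefficients supported in a fixed $\Omega_{\delta_0}$.

Use the interior energy inequality, and then apply (5.2) $k$ times:
$$
\|u\|_{H^1(\Omega_{\delta_0})}\le C\mu\|u\|_{L^2(\Omega_{\delta_0/2})}+C\|f\|\le C_k\,\mu\big(\|f\|+\tau^{-k}\|u\|\big).
$$
With $k\ge1/\eta$ this gives $\|[l,B]u\|_{H^{-1}}\le C(\|v\|+\|u\|+\mu\|f\|)$. Now (5.4) and (5.3) finish the proof. ∎

### 5.2. A rough estimate near the axis.

**Lemma 5.2.** *For every $\lambda'$ of sufficiently large modulus there is a circle $|\lambda-\lambda'|=r$, $1\le r\le2$, on which $\|(L-\lambda)^{-1}\|\le\exp(|\lambda'|^C)$.*

*Proof.* Fix a regular point $\lambda_*$. The operator $K=(L-\lambda_*)^{-1}$ lies in the Schatten class of order $d$. Its regularized determinant $\mathcal D(\zeta)=\det_d(1-\zeta K)$ is entire of order at most $d$. Carleman's inequality [4, XI.9] states that
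$$\|\mathcal D(\zeta)(1-\zeta K)^{-1}\|\le\exp\big(C(1+|\zeta|^d)\big).$$
By the minimum modulus theorem [13, Ch. VIII], $|\mathcal D(\zeta)|\ge\exp(-|\zeta|^{d+1})$ for large $\zeta$ outside discs about the zeros whose radii have a finite sum. For large $\lambda'$, one of the circles in question avoids these discs. Finally, $(L-\lambda)^{-1}=K(1-\zeta K)^{-1}$ with $\zeta=\lambda-\lambda_*$. ∎

## 6. Growth of projectors.

### 6.1. Scales.

We prove Theorem 4.1. Write $P=P_\Lambda$. We may assume $\|P\|_p\le R$, since otherwise there is nothing to prove.

Put $h=R^{-1/2}$ and $\kappa=1$, so that
$$A-\omega=\tfrac h2(L-\lambda),\qquad\lambda=R+2\omega/h.$$
Fix $0<\eta<\min(\varepsilon/3,1/20)$ and set
$$
\rho=h^{-\theta-\eta},\quad D=h^{-\theta-2\eta},\quad W=h^{-\theta-4\eta},\quad t_1=h^{\theta+\eta},\quad T=h^{\theta+3\eta}.
$$
Thus
$$
D/\rho=Dt_1=WT=h^{-\eta},\qquad DT=h^\eta,\qquad\epsilon_h=h^{1-\theta-5\eta}. \tag{6.1}
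$$

### 6.2. The two parts of the resolvent.

Put $P_+=P$, $P_-=1-P$ and $\Phi_\pm(\omega)=P_\pm(A-\omega)^{-1}$. We measure $\Phi_\pm$ in the operator norm from $H^d$ to $L^1$.

**Lemma 6.1.** *On the rectangle $D/2\le\pm\operatorname{Re}\omega\le2W$, $|\operatorname{Im}\omega|\le D$, the function $\Phi_\pm$ is holomorphic and has norm at most $h^{-C}$.*

*Proof.* Consider the larger rectangle $D/8\le\pm\operatorname{Re}\omega\le3W$, $|\operatorname{Im}\omega|\le D$. There
$$|\lambda-R|\le8W/h<R^{(1+\theta)/2+\varepsilon},\qquad\mu\asymp h^{-1},\qquad\tau\asymp|\operatorname{Im}\omega|.$$
By (3.1) and the embeddings $H^d\subset L^p\subset L^1$,
$$
\|\Phi_\pm(\omega)\|_{H^d\to L^1}\le h^{-C}\big(1+\|(L-\lambda)^{-1}\|\big). \tag{6.2}
$$
So Lemma 5.1, with $\eta/2$ in place of $\eta$, proves the claim for $|\operatorname{Im}\omega|\ge\rho$.

An eigenvalue in the right rectangle has $|\lambda|>R$, so it is not in $\Lambda$. An eigenvalue in the left rectangle has $|\operatorname{Im}\omega|<\rho$, whence
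$$|\lambda|\le\operatorname{Re}\lambda+\frac{(\operatorname{Im}\lambda)^2}{2\operatorname{Re}\lambda}\le R-\frac D{4h}+4\rho^2<R.$$
So it is in $\Lambda$. Therefore $\Phi_\pm$ is holomorphic in its larger rectangle.

It remains to apply a Phragmén–Lindelöf argument. Let $\omega_1$ be real with $D/2\le\pm\omega_1\le2W$, and consider the box
$$|\operatorname{Re}\omega-\omega_1|\le D/4,\qquad|\operatorname{Im}\omega|\le\rho.$$
Lemma 5.2, (6.2) and the maximum principle bound $\Phi_\pm$ on this box by $\exp(h^{-C})$.

Multiply $\Phi_\pm$ by $\exp\big(-\cosh\frac{\omega-\omega_1}\rho\big)$, and note that $\operatorname{Re}\cosh(x+iy)\ge\frac12\cosh x$ for $|y|\le1$. On the horizontal sides the product has norm at most $h^{-C}$. On the vertical sides its norm is at most
$$\exp\big(h^{-C}-\tfrac12\cosh(h^{-\eta}/4)\big)\le1.$$
Hence it is bounded by $h^{-C}$ in the box. On the segment $\operatorname{Re}\omega=\omega_1$ the multiplier has modulus at least $\exp(-1)$, and the claim follows. ∎

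### 6.3. An amplified wave.

Choose $\psi$ so that $\nabla\varphi_+(x_0)=e(x_0)$. Then $Z\varphi_+=O(|y|)$ on $\Gamma$. If $\theta=0$, the boundary is a curve, and we choose $\nabla_\Gamma\psi$ equal to the tangential part of $e$ at all points near $x_0$. Then $Z\varphi_+=0$ there. In both cases $Z\varphi_+=O(\epsilon_h)$ for $|y|\le T$.

Apply Lemma 3.1 to $b=b_0(t/T,y/T)$, where $b_0\ge0$ is a fixed nonzero smooth function supported in $(1,2)\times\{|y|<1\}$. Uniformly for $|t|\le t_1$,
$$
U(t)=e^{i\varphi_+/h}J_+\,b(t-\sigma,y)+O(\epsilon_h)\quad\text{in }L^\infty. \tag{6.3}
$$

Take $\chi\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. For real $\omega$ put
$$E_n(\omega)=\int e^{it\omega}\,\frac{d^n}{dt^n}\big[\chi(t/t_1)\big]\,\widetilde U(t)\,dt\in\operatorname{dom}L.$$
Integration by parts and Lemma 3.1 give
$$
(A-\omega)E_n=-iE_{n+1}+O(h^\infty),\qquad\|E_n\|_{H^d}\le C_nh^{-d}t_1^{-n}. \tag{6.4}
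$$

**Lemma 6.2.** *If $D\le\pm\omega\le W$, then $\|P_\pm E_0(\omega)\|_1=O(h^\infty)$.*

*Proof.* Let $\Psi_n=\Phi_\pm^{(n)}(\omega)/n!$. By Lemma 6.1 and Cauchy's inequality, its norm is at most $h^{-C}(2/D)^n$. On $\operatorname{dom}L$ we have $\Psi_0(A-\omega)=P_\pm$ and $\Psi_{n+1}(A-\omega)=\Psi_n$. Iterating (6.4), we get
$$P_\pm E_0=(-i)^{n+1}\Psi_nE_{n+1}+O(h^\infty)\quad\text{in }L^1.$$
By (6.1) the right side is $O(h^{n\eta-C})$, where $C$ does not depend on $n$. ∎

### 6.4. Completion of the proof.

Fix a nonzero $g_0\ge0$ in $C_c^\infty(-1,0)$. Put $g=g_0^{(k)}$, where $k\ge1$ is chosen below. Define
$$
F=\frac1T\int g(t/T)\,\widetilde U(t)\,dt,\qquad G=e^{i\varphi_+/h}J_+\,b(3T-\sigma,y).
$$
For $-T\le t\le0$, the function $U(t)$ is $O(\epsilon_h)$ and is supported within distance $CT$ of $x_0$. So, with $1/p+1/p'=1$,
$$
\|F\|_p\le C\epsilon_hT^{d/p},\qquad\|G\|_{p'}\le CT^{d/p'}. \tag{6.5}
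$$

Let $\hat g(\xi)=\int g(s)e^{-is\xi}ds$. Fourier inversion gives
$$(PF,G)=\frac1{2\pi}\int\hat g(T\omega)\,(PE_0(\omega),G)\,d\omega.$$
Both $(PE_0,G)$ and $(E_0,G)$ are $O(h^{-C})$, uniformly in $\omega$, and neither depends on $k$.

For either function, the range $|\omega|\ge W$ contributes $O(h^\infty)$, because $\hat g$ decays rapidly. The range $|\omega|\le D$ contributes $O(h^{k\eta-C})$, because $\hat g$ has a zero of order $k$ at the origin. Fix $k$ so large that this is $O(h^d)=o(T^d)$. On the remaining ranges apply Lemma 6.2. We obtain
$$
\begin{aligned}(PF,G)&=\frac1{2\pi}\int_{-\infty}^0\hat g(T\omega)\,(E_0(\omega),G)\,d\omega+o(T^d)\\&=\frac1T\int g_-(t/T)\,\chi(t/t_1)\,(U(t),G)\,dt+o(T^d),\end{aligned} \tag{6.6}
$$
where $g_-(s)=\frac1{2\pi}\int_{-\infty}^0\hat g(\xi)e^{is\xi}d\xi$.

The function $g_-$ is bounded, and for $s\notin[-1,0]$
$$g_-(s)=\frac{(-1)^kk!}{2\pi i}\int\frac{g_0(s')\,ds'}{(s-s')^{k+1}}.$$
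Hence $g_-\in L^1(\mathbb R)$. On $[2,4]$ it has constant argument and no zeros.

By (6.3), $(U(t),G)=M(t)+O(\epsilon_hT^d)$, where
$$M(t)=\int_\Omega|J_+|^2\,b(t-\sigma,y)\,b(3T-\sigma,y)\ge0.$$
The function $M$ is supported in $[2T,4T]$, and $\int M\,dt\ge cT^{d+1}$. Therefore (6.6) gives $|(PF,G)|\ge cT^d$. Comparison with (6.5) yields
$$\|P\|_p\ge c/\epsilon_h=cR^{(1-\theta)/2-5\eta/2}.$$
Since $5\eta/2<\varepsilon$, Theorem 4.1 is proved. ∎

## 7. Bases in the plane.

We prove Theorem 4.3. Suppose that normalized root functions $u_j$, in some order, form a Schauder basis of $L^p$.

The projector $P_\Lambda$ fixes those $u_j$ whose eigenvalue lies in $\Lambda$ and annihilates the others. So it is a coordinate projector. Theorem C and Hölder's inequality give
$$
\|P_\Lambda\|_p\le C(\operatorname{rank}P_\Lambda)^\alpha,\qquad\alpha=\frac1s-\frac1r<1. \tag{7.1}
$$

Take a small $\varepsilon>0$ and a large $R_0$, and put $H=(2R_0)^{1/2+\varepsilon}$. The interval $[R_0,2R_0]$ contains $\lfloor R_0/H\rfloor$ disjoint intervals of the form $[R-H,R)$. By (3.2) with $d=2$, one of them contains at most $CH$ of the numbers $|\lambda_j|$.

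Let $\Lambda$ be the corresponding set of eigenvalues. Theorem 4.1 with $\theta=0$, together with (7.1), gives
$$R^{1/2-\varepsilon}\le\|P_\Lambda\|_p\le CR^{\alpha(1/2+\varepsilon)}.$$
This is false for small $\varepsilon$ and large $R_0$. ∎

## 8. Failure of uniform minimality.

We prove Theorem 4.4. Let all chains have length at most $m$, and normalize $\|u_j\|=1$. Assume on the contrary that
$$
\sum_{j\le N}\|v_j\|\le KN\quad\text{for all }N. \tag{8.1}
$$
In particular $\|v_j\|\le Kj$.

### 8.1. A family of waves.

Take $\psi=y\cdot\xi'$, and regard $\xi=(\xi',\kappa)\in\mathbb R^d$ as a parameter. Let $\xi^0$ be the value with $\kappa=1$ and $\nabla\varphi_+(x_0)=e(x_0)$. The function
$$w(y,\xi)=Z\varphi_+|_\Gamma=\big(\kappa^2-|\xi'|_y^2\big)^{1/2}+X(y)\cdot\xi'$$
satisfies $w(0,\xi^0)=0$ and $\partial_\kappa w>0$.

Fix a cutoff $\beta(y,\xi)$ with small support, equal to $1$ near $(0,\xi^0)$. Fix also a nonzero $\chi\in C_c^\infty(1,2)$. Let $U_n(t)=U_n(t,x,\xi)$ be the wave of Lemma 3.1 with $T=t_1=t_0$ and
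$$b_n=\beta(y,\xi)\,\chi\big(2^nw(y,\xi)\big)\,\chi(nt),\qquad n_0\le n\le n_1.$$
Here $n_0$ is large and fixed, with $(m+3)/n_0\le t_0/4$. The integer $n_1$ is arbitrary, and it is kept fixed while $h\to0$. Below, $C$ and $c$ do not depend on $n$ or $n_1$, although the terms $O(\cdot)$ and $o(1)$ may.

For $t\le0$ the wave $U_n$ is incoming, with leading amplitude at most $C2^{-n}$. For $t\ge3/n$ it is outgoing, with leading amplitude at most $C$. In both ranges it has compact support in $\Omega$.

Put $G_n=U_n(3/n)$. Since $w$ can be used as a coordinate in place of $\kappa$,
$$
\int\|G_n\|^2\,d\xi\ge\frac{c\,2^{-n}}n-o(1). \tag{8.2}
$$

### 8.2. Almost orthogonality.

**Lemma 8.1.** *Fix times $s_n\in[3/n,t_0]$ and $s_n'\in[-t_0,0]$. For small $h$ and all $f\in L^2$,*
$$\sum_n\int\Big(|(U_n(s_n),f)|^2+4^n|(U_n(s'_n),f)|^2\Big)d\xi\le Ch^d\|f\|^2.$$

*Proof.* Each of the families $U_n(s_n)$ and $2^nU_n(s_n')$ has the form $e^{i\varphi(x,\xi)/h}a_n(x,\xi)$, with a phase independent of $n$. The leading amplitudes are bounded by $C$. Their supports are disjoint, since $1<2^nw<2$ on the $n$-th of them.

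The sum for this family is the quadratic form of the operator with kernel
$$\int e^{i(\varphi(x,\xi)-\varphi(x',\xi))/h}\sum_na_n(x,\xi)\overline{a_n(x',\xi)}\,d\xi.$$
In boundary normal coordinates, on $\Gamma$,
$$\partial_x\varphi_\pm=\big(\xi',\pm(\kappa^2-|\xi'|_y^2)^{1/2}\big).$$
So the matrix $\partial_x\partial_\xi\varphi$ is invertible at $(x_0,\xi^0)$.

Write $\varphi(x,\xi)-\varphi(x',\xi)=(x-x')\cdot\zeta(x,x',\xi)$. If $t_0$ and $\operatorname{supp}\beta$ are small, we may take $\zeta$ as the integration variable. The operator becomes $(2\pi h)^d$ times a semiclassical pseudodifferential operator with a smooth, compactly supported amplitude. Its principal symbol is bounded by $C$. The norm of such an operator is at most a fixed multiple of the supremum of its principal symbol, plus $o(1)$ [14, Theorem 5.1]. ∎

### 8.3. Coefficients.

**Lemma 8.2.** *If $|\lambda_j|\le8h^{-2}$, then*
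$$\sum_n4^n\int|(G_n,v_j)|^2d\xi\le Ch^d\|v_j\|^2+O(h^\infty).$$

*Proof.* Put $f(t)=(\widetilde U_n(t),v_j)$ and $\omega=(h^2\lambda_j-\kappa^2)/2h$. We have
$$\partial_t+i\omega=(\partial_t+iA)-\tfrac{ih}2(L-\lambda_j).$$
The function $v_j$ is orthogonal to the range of $(L-\lambda_j)^m$, and $\|v_j\|=O(h^{-d})$. Hence $(\partial_t+i\omega)^mf=O(h^\infty)$.

Integrate this equation from the end of $[-t_0,t_0]$ at which $|e^{-i\omega t}|$ is largest. The exponential kernel is then bounded by one, so
$$f(t)=e^{-i\omega t}Q(t)+O(h^\infty),$$
where $Q$ is a polynomial of degree less than $m$. Put $\gamma=\operatorname{Im}\omega$.

If $\gamma\le4n/t_0$, express $Q(3/n)$ by Lagrange interpolation at the points $-k/n$, $0\le k<m$. The weights do not depend on $n$, and $e^{\gamma(3+k)/n}\le C$.

If $\gamma>4n/t_0$, interpolate at $m$ fixed points $r_k\in[t_0/2,t_0]$. The weights are bounded, and $e^{-\gamma(r_k-3/n)}\le2^{-n}$.

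In both cases
$$|f(3/n)|\le C\sum_{k<m}\big(|f(-k/n)|+2^{-n}|f(r_k)|\big)+O(h^\infty).$$
Multiply by $2^n$, square, and apply Lemma 8.1. ∎

**Lemma 8.3.** *Uniformly in $\xi$,*
$$G_n=\sum_{|\lambda_j|\le8h^{-2}}(G_n,v_j)\,u_j+o(1)\quad\text{in }L^2.$$

*Proof.* By (3.4), $\|A^kG_n\|=O(1)$ for every $k$. Let $|\lambda_j|>8h^{-2}$, and let $\omega$ be as in the previous proof. Since $\kappa\le2$, we have $|\omega|\ge h|\lambda_j|/4\ge c|\lambda_j|^{1/2}$.

For any $k$ there are polynomials $\pi_1,\pi_2$ with
$$1=(1-x)^m\pi_1(x)+x^k\pi_2(x).$$
Substitute $x=A/\omega$, apply the identity to $G_n\in C_c^\infty(\Omega)$, and pair with $v_j$. The first term vanishes. Thus
$$(G_n,v_j)=O\big(j\,|\lambda_j|^{-k/2}\big).$$
By (3.2), these bounds form a convergent series when $k>2d$. So $\sum_j(G_n,v_j)u_j$ converges absolutely, and its tail is $o(1)$. Its sum is $G_n$, because the $v_j$ are complete by Theorem A. ∎

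### 8.4. Completion of the proof.

By (8.2) and Lemma 8.3,
$$
c\sum_{n=n_0}^{n_1}\frac1n\le\sum_{|\lambda_j|\le8h^{-2}}\ \sum_n\int2^n|(G_n,v_j)|\,|(u_j,G_n)|\,d\xi+o(1).
$$
For each $j$, apply the Cauchy–Schwarz inequality in $(n,\xi)$. Lemma 8.2 bounds one factor and Lemma 8.1 the other. Using (8.1) and (3.2), we get
$$
c\sum_{n=n_0}^{n_1}\frac1n\le Ch^d\sum_{|\lambda_j|\le8h^{-2}}\|v_j\|+o(1)\le CK+o(1).
$$
Let $h\to0$ and then $n_1\to\infty$. The harmonic series diverges, which is a contradiction.

Finally, the products $\|u_j\|\|v_j\|$ are bounded for a complete uniformly minimal system, and in particular for a Schauder basis in any order. Theorem 4.4 is proved. ∎
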